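# Dilatations of free-by-cyclic groups without cross sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Algom-Kfir, Hironaka and Rafi showed that one polynomial computes the dilatations of all monodromies in a cone of fibrations of a free-by-cyclic group. We give a short proof that uses no branched surfaces, folds, semiflows or cross sections. A Perron–Frobenius eigenvector gives an action of the group by similarities, and we read the growth of each monodromy from this action. We also show that the minimality clause of their theorem is false as printed, and we prove its correct form.

## 1. Introduction

### Setting

Let $\phi\in\mathrm{Out}(F_n)$ be represented by an expanding irreducible train-track map $f\colon\tau\to\tau$. This means:

- $f$ is a homotopy equivalence of a finite connected graph, taking vertices to vertices;
- for every edge $e$ and every $N$, the edge path $f^N(e)$ is nontrivial and has no backtracking;
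- the transition matrix $M$ is irreducible, with spectral radius $\lambda(\phi)>1$.

The *dilatation* $\lambda(\phi)$ is also the exponential growth rate of conjugacy classes under $\phi$ [BH]. Choose an automorphism $\Phi$ representing $\phi$, and put
$$\Gamma=\langle F_n,s\mid sas^{-1}=\Phi(a)\rangle,\qquad G=\Gamma^{\rm ab}/\text{torsion},\qquad V=\mathrm{Hom}(G,\mathbb R)=\mathrm{Hom}(\Gamma,\mathbb R).$$
Let $\alpha_\phi\in V$ send $F_n$ to $0$ and $s$ to $1$.

Call $\alpha\in V$ *fibred* if $\alpha(\Gamma)=\mathbb Z$ and $\ker\alpha$ is finitely generated. Its *monodromy* $\phi_\alpha\in\mathrm{Out}(\ker\alpha)$ is represented by $k\mapsto\sigma k\sigma^{-1}$, where $\alpha(\sigma)=1$. For multiples of $\alpha$ we use the convention $\lambda(\phi_{m\alpha})=\lambda(\phi_\alpha)^{1/m}$.

Dowdall, Kapovich and Leininger [DKL1] associate a *DKL cone* to each such $f$ and each folding decomposition of $f$. We use only the following fact about these cones. It is already needed to state the theorem, and it gives no information about the values of the dilatations.

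> **Fact [DKL1].** A DKL cone is an open convex cone in $V\setminus\{0\}$ containing $\alpha_\phi$. Each primitive integral class in it is fibred, with free kernel, and its monodromy has an expanding irreducible train-track representative.

For $\theta=\sum a_g g\in\mathbb ZG$ and integral $\alpha$, put $\theta^{(\alpha)}(x)=\sum a_gx^{\alpha(g)}$. The *house* $|\theta^{(\alpha)}|$ is the largest modulus of a root of this Laurent polynomial.

**Theorem.** *There is an irreducible element $\Theta\in\mathbb ZG$, depending only on $(\Gamma,\alpha_\phi)$, with the following properties.*

1. *The identity $1\in G$ is a vertex of the Newton polytope of $\Theta$. Its dual cone*
$$\mathcal T=\{\alpha\in V:\alpha(g)<0\text{ for all }g\in\operatorname{supp}\Theta\setminus\{1\}\}$$
*contains the DKL cone of every expanding irreducible train-track representative of $\phi$ and every folding decomposition.*

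2. *For every integral $\alpha$ in a DKL cone, $|\Theta^{(\alpha)}|=\lambda(\phi_\alpha)$. The same holds for every fibred $\alpha\in\mathcal T$ whose monodromy has an expanding irreducible train-track representative.*

3. *The function $\log|\Theta^{(\alpha)}|$ on the integral points of $\mathcal T$ extends to a real analytic convex function $L\colon\mathcal T\to(0,\infty)$, homogeneous of degree $-1$. It tends to infinity at every point of $\partial\mathcal T$, and hence at the boundary of every affine section of $\mathcal T$.*

4. *Let $\theta\in\mathbb ZG$. If the dilatation $e^{L(\alpha)}$ is a root of $\theta^{(\alpha)}$ for every primitive integral $\alpha$ in some nonempty open subcone of $\mathcal T$, then $\Theta$ divides $\theta$.*

This is Theorem A of Algom-Kfir, Hironaka and Rafi [AHR], with one necessary correction. They state (4) under the hypothesis that the dilatation is the *house* of $\theta^{(\alpha)}$. **That statement is false for every $\phi$**, because the house need not be a root; see Section 6. Their construction takes $\Theta$ to generate an ideal defined by a vanishing condition, so the root version is the one their argument addresses. It contains the printed version whenever the house is attained at a positive root.

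### Previous proofs and what is new

The theorem is modelled on work of Fried [F1, F2] and McMullen [Mc] on fibred 3-manifolds. Continuity and convexity of $L$ on a DKL cone were proved in [DKL1]. I know of two proofs that a polynomial computes it.

- In [AHR], a cycle polynomial is attached to a branched surface and shown to be invariant under two kinds of subdivision and under folding. These moves connect the mapping torus of $f$ to those of the return maps of cross sections. The analytic part rests on McMullen's Theorem A.1 in [Mc].
- In [DKL2], a polynomial is obtained from a module of transversals and computed on each cross section by a determinant formula. That paper proves more. It identifies $\mathcal T$ with a component of the Bieri–Neumann–Strebel invariant, and it treats infinitely generated kernels. See also [DGT] for a later description of this polynomial.

Both proofs compare $f$ with a return map for each class $\alpha$. The new step here, in Section 4, replaces that comparison by two direct estimates of word length in $\ker\alpha$. The lower estimate also proves the inclusion in (1), so the construction of the DKL cones never enters. One elementary inequality, Lemma 1, replaces the appeal to McMullen's theorem. To my knowledge, the counterexample in Section 6 is also new.

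Several ingredients are borrowed. The twisted transition matrix and its leading eigenvalue come from [Mc]. Describing the cone by closed orbits goes back to [F2], and the convexity in Lemma 1 is Kingman's [K]. Twisted transverse measures appear in [O, Mc, DKL2]. The space in Lemma 5 is a twisted form of the limit tree of a train-track map [GJLL]; for affine actions on trees, see [Li]. No result of these papers is used in the proof.

Besides textbook algebra and analysis, we use the **Perron–Frobenius theorem** [Ga, Ch. XIII]. If $B$ is a nonzero, nonnegative, irreducible matrix, its spectral radius $\rho(B)$ is a positive simple eigenvalue with a positive eigenvector. If $B'$ is a complex matrix with $|B'|\le B$ entrywise, then $\rho(B')\le\rho(B)$, and the inequality is strict if $|B'|\ne B$.

## 2. The cone and the function $L$

Lift $f$ to the universal cover $\tilde\tau$ so that $\tilde f(ax)=\Phi(a)\tilde f(x)$ for $a\in F_n$. Form the forest
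$$Y=(\Gamma\times\tilde\tau)\big/\big((\gamma a,x)\sim(\gamma,ax)\text{ for }a\in F_n\big).$$
The group $\Gamma$ acts freely on $Y$ with quotient $\tau$. Call $\alpha_\phi(\gamma)$ the *level* of $[\gamma,x]$. The points of each level form one copy of the tree $\tilde\tau$.

The formula $[\gamma,x]\mapsto[\gamma s^{-1},\tilde f(x)]$ defines a map $Y\to Y$, which we again call $f$. It commutes with $\Gamma$ and lowers levels by one. By the train-track condition, $f^N(e)$ is an embedded arc for every edge $e$ of $Y$.

Choose representatives $e_1,\dots,e_r$ of the $\Gamma$-orbits of unoriented edges. Form a digraph on $\{1,\dots,r\}$ with one arrow $i\to j$ for each edge $\gamma e_j$ of $f(e_i)$. Label this arrow by the image of $\gamma$ in $G$, and label a walk by the product of its labels. By induction, the edges $\gamma e_j$ of $f^N(e_i)$ correspond to the walks of length $N$ from $i$ to $j$, and the label of the walk is the image of $\gamma$.

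Let $A_{ij}\in\mathbb ZG$ be the sum of the labels of the arrows $i\to j$. For $z\in\mathrm{Hom}(G,\mathbb C)$, write $A(z)$ and $\theta(z)$ for the results of substituting $e^{z(g)}$ for each $g\in G$. Thus $A(0)=M$ and $\theta^{(\alpha)}(e^\zeta)=\theta(\zeta\alpha)$.

For $w\in V$, the matrix $A(w)$ is nonnegative and irreducible. Define
$$p(w)=\log\rho(A(w)),\qquad \mu(w)=\min_c\frac{-w(c)}{|c|}.$$
Here $c$ runs over the finitely many simple directed cycles, $|c|$ is the length of $c$, and $w(c)$ is the value of $w$ on its label. Since $\alpha_\phi$ is $-1$ on the label of every arrow,
$$p(w+u\alpha_\phi)=p(w)-u,\qquad \mu(w+u\alpha_\phi)=\mu(w)+u. \tag{2.1}$$
Every walk decomposes into simple cycles and a path of fewer than $r$ arrows. So there is a constant $b_w$ such that
$$w(g)\le b_w-N\mu(w)\quad\text{whenever $g$ labels a walk of length $N$.} \tag{2.2}$$

**Lemma 1.** *The function $p$ is real analytic and convex, and*
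$$-\mu(w)<p(w)\le\log\lambda(\phi)-\mu(w).$$

*Proof.* The function is analytic because $\rho(A(w))$ is a simple eigenvalue. Gelfand's formula gives
$$p(w)=\lim_{N\to\infty}\frac1N\log\sum_{\text{walks of length }N}e^{w(\text{label})}.$$
Each term of this sequence is convex in $w$ by Hölder's inequality, so $p$ is convex. The same formula and (2.2) give the upper bound.

For the lower bound, keep only the arrows of a cycle attaining $\mu(w)$. The resulting matrix is at most $A(w)$ and has spectral radius $e^{-\mu(w)}$. It differs from $A(w)$, since otherwise the digraph would be a single cycle and $\lambda(\phi)$ would be $1$. Perron–Frobenius gives the strict inequality. ∎

Put
$$T=\{w\in V:\mu(w)>0\},\qquad Z=\{w\in V:p(w)=0\}.$$
Then $T$ is an open convex cone containing $\alpha_\phi$, and $Z\subset T$ by Lemma 1. By (2.1),
$$\pi(w)=w+p(w)\alpha_\phi$$
is an analytic retraction of $V$ onto $Z$.

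**Lemma 2.** *For each $\alpha\in T$ there is a unique $L(\alpha)>0$ with $L(\alpha)\alpha\in Z$, and $p(t\alpha)<0$ for $t>L(\alpha)$. The function $L$ is real analytic, convex and homogeneous of degree $-1$, and it tends to infinity at $\partial T$. Also $L(\alpha_\phi)=\log\lambda(\phi)$.*

*Proof.* The convex function $t\mapsto p(t\alpha)$ is positive at $0$ and tends to $-\infty$ as $t\to\infty$, by Lemma 1. Its derivative is therefore everywhere negative. It has a unique zero $L(\alpha)>0$, which is analytic in $\alpha$ by the implicit function theorem. Homogeneity is clear, and (2.1) gives $L(\alpha_\phi)$.

Let $\alpha,\beta\in T$, and put $a=1/L(\alpha)$ and $b=1/L(\beta)$. The point $(\alpha+\beta)/(a+b)$ is a convex combination of $\alpha/a$ and $\beta/b$, which lie in $Z$. So $p\le0$ there, which means $1/L(\alpha+\beta)\ge a+b$. Thus $1/L$ is superadditive and homogeneous of degree $1$, hence concave. It is positive, so $L$ is convex.

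Finally, suppose $\alpha_k\to\alpha\in\partial T$, and $L(\alpha_k)\to t<\infty$ along a subsequence. Then $t\alpha\in Z\subset T$. This is impossible, since $\mu(t\alpha)=t\mu(\alpha)=0$. ∎

## 3. The polynomial

Let $P=\det(I-A)\in\mathbb ZG$. It vanishes on $Z$. Since $|A(z)|\le A(\operatorname{Re}z)$ entrywise,
$$P(z)\ne0\quad\text{whenever }p(\operatorname{Re}z)<0. \tag{3.1}$$
The ring $\mathbb ZG$ is a unique factorization domain, and the analytic functions on $V$ form an integral domain. As $P\circ\pi=0$, some irreducible factor $\Theta$ of $P$ satisfies $\Theta\circ\pi=0$. That is, $\Theta$ vanishes on $Z$.

We normalize $\Theta$ as follows. The *$\alpha$-leading part* of a nonzero element of $\mathbb ZG$ is the sum of its terms on which $\alpha$ is largest. Leading parts multiply. Expanding the determinant shows that $P-1$ is a signed sum of nonempty products of labels of simple cycles. So for $\alpha\in T$, the $\alpha$-leading part of $P$ is $1$, and that of $\Theta$ is a unit $\pm g$. This unit is locally constant in $\alpha$, hence constant on $T$. Divide $\Theta$ by it.

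Now $\Theta$ has $\alpha$-leading part $1$ for all $\alpha\in T$. In other words, $1$ is a vertex of its Newton polytope, and the dual cone $\mathcal T$ contains $T$.

**Lemma 3.**

- (a) *$\mathcal T=T$.*
- (b) *For integral $\alpha\in T$, the number $e^{L(\alpha)}$ is a root of $\Theta^{(\alpha)}$ and is its house.*
- (c) *Part (4) of the Theorem holds.*

*Proof.* (a) Suppose $\beta\in\mathcal T\setminus T$. By Lemma 1, $p(t\beta)>0$ for all $t>0$. For each $g\ne1$ in the support of $\Theta$, both $\beta(g)$ and $\alpha_\phi(g)$ are negative. Hence $\Theta\big(t\beta+p(t\beta)\alpha_\phi\big)\to1$ as $t\to\infty$. This contradicts $\Theta\circ\pi=0$.

(b) The value $\Theta(\zeta\alpha)$ is zero at $\zeta=L(\alpha)$. By (3.1) and Lemma 2, it is nonzero when $\operatorname{Re}\zeta>L(\alpha)$.

(c) Let $U$ be the open subcone. The hypothesis says that $\theta$ vanishes at $L(\alpha)\alpha$ for every primitive integral $\alpha\in U$. These points are dense in $Z\cap U$. So the analytic function $\theta\circ\pi$ vanishes on the nonempty open set $\pi^{-1}(U)$, and therefore on all of $V$.

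Write $\mathbb ZG=\mathbb ZH[s^{\pm1}]$, where $H=\ker(\alpha_\phi\colon G\to\mathbb Z)$. If $\Theta$ does not divide $\theta$, then by Gauss's lemma they are coprime over the fraction field of $\mathbb ZH$. Clearing denominators in Bézout's identity gives
$$\xi_1\Theta+\xi_2\theta=\eta,\qquad \xi_1,\xi_2\in\mathbb ZG,\quad 0\ne\eta\in\mathbb ZH.$$
Since $\alpha_\phi$ vanishes on $H$, we get $\eta(w)=\eta(\pi(w))=0$ for all $w\in V$. But a nonzero Laurent polynomial cannot vanish at all positive real arguments. ∎

## 4. Growth of monodromies

Call vertices $x,y$ of $Y$ *equivalent* if $f^i(x)=f^j(y)$ for some $i,j\ge0$. The group $\Gamma$ acts on the set $Q$ of equivalence classes.

**Lemma 4.** *Every point of $Q$ has infinite cyclic stabilizer, and every $w\in T$ is injective on that stabilizer.*

*Proof.* Suppose $\gamma$ fixes the class of $x$, so that $\gamma f^i(x)=f^j(x)$ for some $i,j$. If $\alpha_\phi(\gamma)=0$, comparing levels gives $i=j$. Then $\gamma=1$, because the action on $Y$ is free. So $\alpha_\phi$ embeds the stabilizer in $\mathbb Z$. It remains to find one element of the stabilizer on which $w$ is nonzero.

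Take an oriented edge $e$ starting at $x$, and consider the first edge of each path $f^N(e)$. There are finitely many orbits of oriented edges. So for some $i<j$, an element $\gamma$ carries the first edge of $f^i(e)$ to that of $f^j(e)$, preserving orientation. Then $\gamma f^i(x)=f^j(x)$, so $\gamma$ fixes the class of $x$. Its image in $G$ labels a closed walk of length $j-i$. This walk is a union of simple cycles, so $w(\gamma)<0$. ∎

Given $w\in Z$, choose a positive vector $v$ with $A(w)v=v$. Give the edges of $Y$ the lengths
$$\ell(\gamma e_i)=e^{w(\gamma)}v_i.$$
Each $\gamma\in\Gamma$ multiplies lengths by $e^{w(\gamma)}$. The eigenvector equation says that **$f$ preserves the length of every edge path**, where images of paths are not tightened.

**Lemma 5.** *For each $w\in Z$, the group $\Gamma$ acts on a nonempty complete metric space $(X,d)$ so that $d(\gamma x,\gamma y)=e^{w(\gamma)}d(x,y)$ and no point is fixed by all of $\Gamma$.*

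*Proof.* For two classes in $Q$, let $d$ be the infimum of the lengths of edge paths joining a representative of one to a representative of the other. This is finite, since any two classes have representatives on the same level. If one path ends in the class where another begins, suitable iterates of the two paths can be concatenated. This gives the triangle inequality. So $d$ is a pseudometric, and $\gamma$ scales it by $e^{w(\gamma)}$.

We check that $d$ is not identically zero. Let an edge $e$ have endpoints $x,y$, and let a path join vertices $x',y'$ equivalent to $x,y$ respectively. For all large $i$,
$$f^i(x')=f^{i+k}(x),\qquad f^i(y')=f^{i+k}(y),$$
where $k$ is the level of $e$ minus the level of the path. The $i$th iterate of the path thus joins the ends of the arc $f^{i+k}(e)$ in a tree. Its length, which equals that of the original path, is at least $\ell(f^{i+k}(e))=\ell(e)$. So the classes of $x$ and $y$ are at distance $\ell(e)>0$.

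Let $X$ be the completion of the metric quotient of $Q$. Suppose $\Gamma$ fixes $o\in X$. By Lemma 4, each $x\in Q$ is fixed by some $\gamma$ with $w(\gamma)\ne0$. Then $d(o,x)=e^{w(\gamma)}d(o,x)$, so $d(o,x)=0$. Thus $d$ vanishes on $Q$, a contradiction. ∎

Now let $\alpha$ be any fibred class. Let $S$ be a finite symmetric generating set of $K=\ker\alpha$, with word length $|\cdot|$. Choose $\sigma\in\Gamma$ with $\alpha(\sigma)=1$, and put
$$m_N=\max_{a\in S}|\sigma^Na\sigma^{-N}|.$$
These numbers are defined without reference to $f$.

**Proposition 6.** *Let $\alpha$ be fibred.*

- (a) *$\mu(\alpha)\ne0$.*
- (b) *If $\alpha\in T$, there is a constant $C$ with $e^{NL(\alpha)}\le m_N\le Ce^{NL(\alpha)}$ for all $N\ge1$.*

*Proof.* **The lower bound and (a).** Take any $w\in Z$ with $w(\sigma)>0$, and let $X$ be the space of Lemma 5. The contraction $\sigma^{-1}$ has a fixed point $o\in X$. Since $S$ and $\sigma$ generate $\Gamma$,
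$$\Delta=\max_{a\in S}d(o,ao)>0.$$
Put $R=\max_{a\in S}e^{w(a)}\ge1$. The triangle inequality gives $d(o,ko)\le|k|R^{|k|}\Delta$ for $k\in K$. On the other hand,
$$d(o,\sigma^Na\sigma^{-N}o)=d(\sigma^No,\sigma^Nao)=e^{Nw(\sigma)}d(o,ao).$$
Choosing $a\in S$ to attain $\Delta$, we obtain
$$e^{Nw(\sigma)}\le m_NR^{m_N}. \tag{4.1}$$

If $\alpha\in T$, take $w=L(\alpha)\alpha$. Then $R=1$, and (4.1) is the lower bound in (b).

If $\mu(\alpha)=0$, take $w=t\alpha+p(t\alpha)\alpha_\phi$ and let $t\to\infty$. By Lemma 1, $0<p(t\alpha)\le\log\lambda(\phi)$. So $w(\sigma)\to\infty$, while $R$ stays bounded because $\alpha$ vanishes on $S$. This contradicts (4.1) with $N=1$ and proves (a).

**The upper bound.** Let $\alpha\in T$, write $L=L(\alpha)$, and use the edge lengths $\ell$ given by $w=L\alpha$. By Lemma 4, $K$ acts freely on $Q$. Choosing orbit representatives gives a map $\kappa\colon Q\to K$ with $\kappa(kx)=k\kappa(x)$, and a point $q\in Q$ with $\kappa(q)=1$. Then
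$$\delta(x,y)=|\kappa(x)^{-1}\kappa(y)|$$
is a $K$-invariant pseudometric on $Q$, and $\delta(q,kq)=|k|$. Write $\delta(e)$ for the distance between the classes of the endpoints of an edge $e$. We claim that, for some constant $C_0$,
$$\delta(e)\le C_0\,\ell(e)\quad\text{whenever }\ell(e)\ge1. \tag{4.2}$$

By equivariance, there is $\varepsilon\in(0,1)$ such that every edge of $f(e)$ has length at least $\varepsilon\ell(e)$, for every $e$. The $K$-orbits of edges are represented by the edges $\sigma^je_i$, which have lengths $e^{jL}v_i$. So only finitely many $K$-orbits have length in $[\varepsilon,1)$. Choose $C_0$ such that $\delta\le C_0\ell$ on those orbits.

Start with an edge $e$ of length at least $1$. Repeatedly replace each edge of length at least $1$ by the sequence of edges in its $f$-image. This process stops: by (2.2), all edges of $f^N(e)$ are shorter than $1$ when $N$ is large. The resulting edges have lengths in $[\varepsilon,1)$ and total length $\ell(e)$. Their endpoints form a chain in $Q$ joining the endpoints of $e$. The triangle inequality proves (4.2).

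Any $x,y\in Q$ have representatives joined by an edge path. For large $N$, apply (4.2) to each edge of the $\sigma^N$-translate of this path. This gives
$$\delta(\sigma^Nx,\sigma^Ny)=O(e^{NL})\quad\text{for fixed }x,y.$$
Taking $(x,y)=(q,\sigma q)$ and summing a geometric series gives $\delta(q,\sigma^Nq)=O(e^{NL})$. Finally, let $a\in S$ and $k=\sigma^Na\sigma^{-N}$. Then
$$\begin{aligned}|k|=\delta(q,kq)&\le\delta(q,\sigma^Nq)+\delta(\sigma^Nq,k\sigma^Nq)+\delta(k\sigma^Nq,kq)\\&=2\delta(q,\sigma^Nq)+\delta(\sigma^Nq,\sigma^Naq)=O(e^{NL}).\qquad∎\end{aligned}$$

## 5. Proof of the Theorem

**Parts (3) and (4)** follow from Lemmas 2 and 3.

**Part (1).** We know that $\mathcal T=T$. Let $\mathcal A$ be any DKL cone, built from any representative of $\phi$. Suppose $\mathcal A$ contains a point with $\mu\le0$. Subtracting a small multiple of $\alpha_\phi$ gives a point of $\mathcal A$ with $\mu<0$. Since $\mathcal A$ is open, it then contains a rational point $\beta$ with $\mu(\beta)<0$.

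The class $\beta-\mu(\beta)\alpha_\phi$ is rational, lies in the convex cone $\mathcal A$, and has $\mu=0$. A positive multiple of it is primitive integral, hence fibred. This contradicts Proposition 6(a). So $\mathcal A\subset T$.

**Part (2).** Let $\alpha\in T$ be fibred, and suppose $\phi_\alpha$ has an expanding irreducible train-track representative. Proposition 6(b) gives
$$\lim_{N\to\infty} m_N^{1/N}=e^{L(\alpha)}.$$
Now apply the same proposition to the splitting $\Gamma=K\rtimes_{\phi_\alpha}\mathbb Z$, with the representative of $\phi_\alpha$ in place of $f$. The class $\alpha$ then plays the role of $\alpha_\phi$. By the last assertion of Lemma 2, the same limit equals $\lambda(\phi_\alpha)$. Lemma 3(b) therefore gives
$$\lambda(\phi_\alpha)=e^{L(\alpha)}=|\Theta^{(\alpha)}|.$$
Homogeneity extends this to positive integer multiples of $\alpha$. By (1), this covers every integral class in every DKL cone.

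**Independence of choices.** Let $\Theta'$ and $L'$ come from another representative of $\phi$, or from other choices in Sections 2 and 3. By (2), both $e^L$ and $e^{L'}$ equal the dilatation on the integral points of any DKL cone. By Lemma 3(b) and (4), each of $\Theta,\Theta'$ divides the other. Both have $\alpha_\phi$-leading part $1$, so $\Theta=\Theta'$. Since $\Theta$ determines $\mathcal T$ and $L$, these are also independent of the choices. ∎

## 6. Why (4) must refer to a root

This section is not needed for the proof above. It shows that the printed form of (4) cannot be proved for any $\phi$ or any choice of polynomial.

**Proposition 7.** *For every $\phi$ as in the Theorem, there is $\theta\in\mathbb ZG$, coprime to $\Theta$, such that $|\theta^{(\alpha)}|=e^{L(\alpha)}$ for all integral $\alpha\in\mathcal T$. Consequently, no element of $\mathbb ZG$ satisfies both (2) and the house version of (4).*

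*Proof.* Write $\Theta=\sum a_gg$. Let $G_0\ne1$ be the subgroup generated by its support. For each character $\chi\colon G_0\to\{\pm1\}$, put $\Theta^\chi=\sum\chi(g)a_gg$. Define
$$\theta=\prod_{\chi\ne1}\Theta^\chi.$$

Each $\chi$ is the restriction of $e^{iy}$ for some $y\in V$, so $\Theta^\chi(z)=\Theta(z+iy)$. By (3.1), $|\theta^{(\alpha)}|\le e^{L(\alpha)}$ for integral $\alpha\in\mathcal T$. For the reverse inequality, write $\alpha(G_0)=m\mathbb Z$. Here $m\ge1$, because $\alpha\in\mathcal T$. The character $\chi=(-1)^{\alpha/m}$ is nontrivial, and the specialization of $\Theta^\chi$ vanishes at $e^{L(\alpha)+i\pi/m}$. So equality holds.

If the prime $\Theta$ divided $\theta$, it would divide some $\Theta^\chi$ with $\chi\ne1$. These two polynomials have the same Newton polytope and the same constant term $1$. Newton polytopes add under multiplication, so the quotient would be $1$. But $\Theta^\chi\ne\Theta$, since the support of $\Theta$ generates $G_0$. Hence $\theta$ and $\Theta$ are coprime.

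An element satisfying the house version of (4) would divide both $\Theta$ and $\theta$, so it would be a unit. Specializations of units have no nonzero roots, so it would fail (2). ∎

Allowing an automorphism of $\mathbb ZG$ does not repair the printed statement. For $\phi\colon a\mapsto ba,\ b\mapsto bab$, we have
$$G=\langle s\rangle,\qquad \lambda=\tfrac{3+\sqrt5}{2},\qquad \Theta=1-3s^{-1}+s^{-2}.$$
The polynomial $s^4+7s^2+1$ has roots $\pm i\lambda^{\pm1}$, so it has the correct house at every integral class in $\mathcal T$. It has no real root. It is therefore divisible by no image of $\Theta$ under the automorphisms $s\mapsto\pm s^{\pm1}$.

The application of minimality in [AHR] is unaffected. The specializations of the polynomial of [DKL2] have the dilatation as a root, so by (4) that polynomial is divisible by $\Theta$.
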